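\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cX}{\mathfrak{X}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The $*$-operation on quantum vector fields as a transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beggs and Majid showed that a nondegenerate hermitian twisted trace, together with a bimodule connection having the same divergence, equips the vector fields on a noncommutative $*$-algebra with an involution compatible with the divergence. We give a simpler proof of their theorem under the same hypotheses. A single calculation identifies the involution as the transpose of the map $\omega\mapsto\varsigma(\omega^*)$ on 1-forms, where $\varsigma$ is the twisting map. The assertions about divergence, involutivity and reality then follow by transposing elementary properties of this map. The same calculation shows that the assumed extension of $\varsigma$ to 1-forms is automatic when these form a projective module.
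\end{abstract}

\maketitle

\section{Introduction}

In noncommutative geometry one works with a complex algebra $A$ in place of the functions on a space, and a $*$-operation records which objects are to count as real. In the constructive approach of \cite{BegMa}, this operation is part of the data on $A$ and on the bimodule $\Omega^1$ of 1-forms. It does not pass directly to vector fields. These are the left module maps $X:\Omega^1\to A$, and conjugating such a map by $*$ produces a right module map. The difficulty matters for quantum geodesics \cite{Beg:geo,BegMa:geo}, where an amplitude is transported by a velocity field and a reality condition on that field is needed to conserve probability.

Beggs and Majid solved this problem in \cite[Theorem~4.7]{BegMa:cur}. They start from an integral $\phi:A\to\C$ which is a trace up to an automorphism $\varsigma$, and a bimodule connection on the vector fields whose divergence agrees with that of $\phi$. The braiding of the connection turns the conjugate of $X$ back into a left module map $X^*$. Their theorem has seven parts, the main ones being that $X^{**}=X$, that $\dv(X^*)=\dv(X)^*$, and that $X$ is real with respect to $\phi$ exactly when $X^*=\varsigma\circ X\circ\varsigma^{-1}$. It is recalled in their later work on the lattice line and on graphs \cite{BegMa:Z,BegMa:gra}, and the original proof is the only one we know of. That proof treats the parts by separate calculations, returning to the Leibniz rule of the connection in three of them.

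Our proof replaces $X$ by the scalar-valued functional $\omega\mapsto\phi(X(\omega))$, which determines it. For this pairing of forms with vector fields, and the pairing $\phi(ac)$ of $A$ with itself, the three operations in the theorem are transposes:
\[
\dv\ \longleftrightarrow\ -\extd,\qquad\quad \varsigma\ \longleftrightarrow\ \varsigma^{-1},\qquad\quad *\ \longleftrightarrow\ \tau:=\varsigma\circ *.
\]
Only the last needs a calculation, and this takes one displayed line. After that, $X^{**}=X$ is the transpose of $\tau^2=\id$, and the two rules for the divergence are the transposes of $\tau\extd=\extd\tau$ and $\varsigma\extd=\extd\varsigma$. The two notions of reality become the same equation, so that no separate converse is needed.

The ingredients have precedents. Regarding a vector field as a functional on forms, with the divergence as its boundary up to sign, goes back to de Rham's currents \cite{deR}. On $A$, the map $\tau$ is an algebraic form of the adjoint involution of Tomita's theory \cite{Tak}. The identity (\ref{key}) below is equivalent to part 2) of the theorem. It also appears, with a reduction to exact forms by twisted cyclicity, in \cite[Proposition~4.9]{BegMa:cur}, where it is deduced from the theorem. Our contribution is to prove it first and directly, and to obtain parts 2)--7) from it by transposition. The elementary part 1) is checked as in the original. No result of \cite{BegMa:cur} is assumed.

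Section~\ref{secpre} fixes the setting and Section~\ref{secstar} contains the proof. Two by-products are given in Section~\ref{secapp}, along with examples on $M_2(\C)$ and the fuzzy sphere, and we end with some remarks in Section~\ref{secrem}.

\section{Preliminaries}\label{secpre}

The definitions here are those of \cite{BegMa:cur}. Throughout, $A$ is a unital $*$-algebra over $\C$, and a bar denotes the conjugate of a complex number.

\subsection{Vector fields and bimodule connections}

A $*$-calculus on $A$ is an $A$-bimodule $\Omega^1$ with a derivation $\extd:A\to\Omega^1$ and an antilinear involution obeying $(a\omega b)^*=b^*\omega^*a^*$ and $(\extd a)^*=\extd(a^*)$. We require the forms $a\,\extd b$, or equivalently the forms $(\extd a)b$, to span $\Omega^1$. The left vector fields are the bimodule
\[
\cX={}_A\mathrm{Hom}(\Omega^1,A),\qquad (aXb)(\omega)=X(\omega a)\,b,
\]
and $\ev(\omega\tens X)=X(\omega)$ is a bimodule map $\Omega^1\tens_A\cX\to A$. We do not assume that $\Omega^1$ is projective or finitely generated.

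A left bimodule connection \cite{DVMic,Mou} on $\cX$ is a linear map $\hat\nabla:\cX\to\Omega^1\tens_A\cX$ together with a bimodule map $\hat\sigma:\cX\tens_A\Omega^1\to\Omega^1\tens_A\cX$ such that
\[
\hat\nabla(aX)=\extd a\tens X+a\hat\nabla X,\qquad \hat\nabla(Xa)=(\hat\nabla X)a+\hat\sigma(X\tens\extd a).
\]
Its divergence is $\dv_{\hat\nabla}=\ev\circ\hat\nabla$. Writing $\tev=\ev\circ\hat\sigma$, which is a bimodule map $\cX\tens_A\Omega^1\to A$, the second rule gives
\begin{equation}\label{leib}
\dv_{\hat\nabla}(Xa)=\dv_{\hat\nabla}(X)\,a+\tev(X\tens\extd a).
\end{equation}
The operation to be studied is
\begin{equation}\label{stardef}
X^*(\omega)=\tev(X\tens\omega^*)^*.
\end{equation}
Here $X^*\in\cX$, since $X^*(a\omega)=\big(\tev(X\tens\omega^*)\,a^*\big)^*=aX^*(\omega)$.

\subsection{Twisted traces and divergence}

\begin{definition}\label{defphi}
A linear functional $\phi:A\to\C$ is \emph{hermitian} if $\phi(a^*)=\overline{\phi(a)}$ for all $a$, and \emph{nondegenerate} if $\phi(aA)=0$ forces $a=0$. It is a \emph{twisted trace} if $\phi(ab)=\phi(\varsigma(b)a)$ for all $a,b$, where $\varsigma$ is an algebra automorphism. We say that $\varsigma$ \emph{extends to $\Omega^1$} if $\varsigma(a\,\extd b)=\varsigma(a)\,\extd\varsigma(b)$ defines a linear map on $\Omega^1$.
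\end{definition}

Suppose that all four conditions hold. By conjugation, $\phi(Ac)=0$ also forces $c=0$, and putting $a=1$ in the trace rule gives $\phi\circ\varsigma=\phi$. The extension commutes with $\extd$ and, by the Leibniz rule, obeys $\varsigma(a\omega b)=\varsigma(a)\varsigma(\omega)\varsigma(b)$. Hence
\[
\tau(\xi):=\varsigma(\xi^*)\qquad(\xi\in A\text{ or }\xi\in\Omega^1)
\]
is antilinear, reverses products and commutes with $\extd$. Moreover, $\tau^2=\id$. On $A$ this follows by nondegeneracy from
\[
\phi(ab)=\overline{\phi(b^*a^*)}=\overline{\phi(\tau(a)b^*)}=\phi(b\,\tau(a)^*)=\phi(\tau^2(a)\,b),
\]
and it then holds on each $a\,\extd b$. In particular, $\varsigma=\tau\circ *$ is invertible on $\Omega^1$, so that it acts on $\cX$ by $\varsigma(X):=\varsigma\circ X\circ\varsigma^{-1}$.

\begin{definition}\label{defdiv}
A vector field $X$ has \emph{$\phi$-divergence} $\dv_\phi X\in A$ if $\phi(a\,\dv_\phi X)=-\phi(X(\extd a))$ for all $a\in A$. It is \emph{real} if $\phi(X(\omega^*))=\phi(X(\omega)^*)$ for all $\omega\in\Omega^1$.
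\end{definition}

\section{The $*$-involution on vector fields by transposition}\label{secstar}

In this section $\phi$ obeys the four conditions of Definition~\ref{defphi} and $\hat\nabla,\hat\sigma$ is a left bimodule connection on $\cX$ with $\dv_{\hat\nabla}=\dv_\phi$. We write $\dv$ for this common divergence. For $a,c\in A$, $\omega\in\Omega^1$ and $X\in\cX$, set
\[
\pair{a}{c}=\phi(ac),\qquad \pair{\omega}{X}=\phi(X(\omega)).
\]
By nondegeneracy, $c$ is determined by $\pair{\,\cdot\,}{c}$. Likewise $X$ is determined by $\pair{\,\cdot\,}{X}$, because $\pair{a}{X(\omega)}=\pair{a\omega}{X}$.

\begin{lemma}\label{lemtr}
For $a\in A$, $X\in\cX$ and $(\xi,x)$ in either $A\times A$ or $\Omega^1\times\cX$,
\[
\mathrm{(i)}\ \ \pair{a}{\dv X}=-\pair{\extd a}{X},\qquad
\mathrm{(ii)}\ \ \pair{\varsigma\xi}{\varsigma x}=\pair{\xi}{x},\qquad
\mathrm{(iii)}\ \ \pair{\xi}{x^*}=\overline{\pair{\tau\xi}{x}}.
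\]
\end{lemma}

\begin{proof}
Part (i) is the definition of $\dv_\phi$ and part (ii) is $\phi\circ\varsigma=\phi$. On $A$, part (iii) reads $\phi(ac^*)=\overline{\phi(ca^*)}=\overline{\phi(\tau(a)c)}$. On $\cX$, with $\xi=\omega^*$, it is the complex conjugate of
\begin{equation}\label{key}
\phi\big(\tev(X\tens\omega)\big)=\pair{\varsigma\omega}{X}.
\end{equation}
It suffices to check this for $\omega=(\extd a)b$. Putting $Y=\varsigma(b)X$, we have
\begin{equation}\label{chain}
\phi\big(\tev(X\tens\omega)\big)=\phi\big(\tev(Y\tens\extd a)\big)=-\phi\big(\dv(Y)\,a\big)=-\pair{\varsigma a}{\dv Y}=\pair{\extd\varsigma a}{Y}.
\end{equation}
The first step moves $b$ to the left by the twisted trace rule, $\tev$ being a bimodule map. The second is (\ref{leib}) together with $\phi\circ\dv=0$, which is (i) at $a=1$. The third is the twisted trace rule and the fourth is (i). Finally, $Y(\extd\varsigma a)=X\big((\extd\varsigma a)\varsigma(b)\big)=X(\varsigma\omega)$.
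\end{proof}

\begin{theorem}[{\cite[Theorem~4.7]{BegMa:cur}}]\label{thmXstar}
Let $A$ have a $*$-calculus and a nondegenerate hermitian twisted trace $\phi$ whose twisting map $\varsigma$ extends to $\Omega^1$. Let $\hat\nabla,\hat\sigma$ be a left bimodule connection on $\cX$ with $\dv_{\hat\nabla}=\dv_\phi$ on all of $\cX$. Then, for all $X\in\cX$, $a\in A$ and $\omega\in\Omega^1$, the vector field $X^*$ of {\rm(\ref{stardef})} obeys
\begin{enumerate}
\item[1)] $(aX)^*=X^*a^*$ and $(Xa)^*=a^*X^*$;
\item[2)] $\phi(X^*(\omega^*))=\overline{\phi(X(\varsigma\omega))}$;
\item[3)] $\dv(X^*)=\dv(X)^*$;
\item[4)] $X^{**}=X$;
\item[5)] $X$ is real if and only if $X^*=\varsigma\circ X\circ\varsigma^{-1}$;
\item[6)] $\dv(\varsigma\circ X\circ\varsigma^{-1})=\varsigma(\dv X)$;
\item[7)] $\dv(X)^*=\varsigma(\dv X)$ whenever $X$ is real.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1) holds because $\tev$ is a bimodule map on $\cX\tens_A\Omega^1$, so that
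\[
(aXb)^*(\omega)=\big(a\,\tev(X\tens b\omega^*)\big)^*=X^*(\omega b^*)\,a^*=(b^*X^*a^*)(\omega).
\]
Part 2) is Lemma~\ref{lemtr}(iii) at $\xi=\omega^*$. Parts 3), 4) and 6) are the transposes, by the lemma, of $\tau\extd=\extd\tau$, $\tau^2=\id$ and $\varsigma\extd=\extd\varsigma$. Explicitly, for all $a$ and $\omega$,
\begin{align*}
\pair{a}{\dv(X^*)}&=-\overline{\pair{\tau\extd a}{X}}=-\overline{\pair{\extd\tau a}{X}}=\pair{a}{\dv(X)^*},\\
\pair{\omega}{X^{**}}&=\pair{\tau^2\omega}{X}=\pair{\omega}{X},\\
\pair{a}{\dv(\varsigma X)}&=-\pair{\varsigma^{-1}\extd a}{X}=-\pair{\extd\varsigma^{-1}a}{X}=\pair{a}{\varsigma(\dv X)}.
\end{align*}
For 5), the lemma and $\tau\varsigma=*$ give
\[
\pair{\varsigma\omega}{X^*-\varsigma X}=\overline{\pair{\omega^*}{X}}-\pair{\omega}{X}.
\]
The left side vanishes for all $\omega$ exactly when $X^*=\varsigma X$, and the right side exactly when $X$ is real. Applying $\dv$ to $X^*=\varsigma X$ and using 3) and 6) gives 7).
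\end{proof}

\section{Consequences and examples}\label{secapp}

The proof of the theorem is now complete. We record two further uses of the lemma.

\subsection{Central 1-forms, $M_2(\C)$ and the fuzzy sphere}

Although the definition of $X^*$ involves the braiding, we can compute it without knowing $\hat\sigma$.

\begin{corollary}\label{corcen}
In the setting of Theorem~\ref{thmXstar}, $X^*$ is the same for all bimodule connections with divergence $\dv_\phi$. If $e\in\Omega^1$ commutes with $A$ then $X^*(e)=X(\tau e)^*$.
\end{corollary}

\begin{proof}
The right side of Lemma~\ref{lemtr}(iii) does not involve the connection, and it determines $X^*$. For central $e$ we have $\tau(ae)=\tau(ea)=\tau(a)\tau(e)$, so for all $a\in A$,
\[
\pair{a}{X^*(e)}=\pair{ae}{X^*}=\overline{\pair{\tau(a)\tau(e)}{X}}=\overline{\pair{\tau a}{X(\tau e)}}=\pair{a}{X(\tau e)^*}.\qedhere
\]
\end{proof}

For an ordinary trace this says $X^*(e)=X(e^*)^*$. The calculus on $M_2(\C)$ used in \cite{BegMa:cur} has a central basis $s,t$ with $s^*=-t$, so the dual basis obeys $f_s^*=-f_t$. The calculus used there on the fuzzy sphere has a central self-adjoint basis $s^k$, so $f_k^*=f_k$. These are the values found from explicit braidings in \cite[Propositions~5.1 and~6.1]{BegMa:cur}.

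\subsection{Extension of the twisting map}

One of the hypotheses of the theorem is usually redundant. Kustermans, Murphy and Tuset \cite{KMT} proved a related extension result for closed faithful integrals on graded calculi.

\begin{proposition}\label{propext}
Assume the hypotheses of Theorem~\ref{thmXstar} except that $\varsigma$ extends to $\Omega^1$. Suppose that no nonzero 1-form is annihilated by all vector fields, as is the case if $\Omega^1$ is a projective left module. Then $\varsigma$ extends to $\Omega^1$.
\end{proposition}

\begin{proof}
The calculation (\ref{chain}) uses $\varsigma$ only on $A$, and gives
\[
\phi\big(\tev(X\tens(\extd a)b)\big)=\pair{(\extd\varsigma a)\varsigma(b)}{X}.
\]
Hence, if $\sum_i(\extd a_i)b_i=0$ then $\eta=\sum_i(\extd\varsigma a_i)\varsigma(b_i)$ obeys $\phi(X(\eta))=0$ for every $X$. Replacing $X$ by $Xc$ for arbitrary $c\in A$ shows that $X(\eta)=0$ for every $X$, so $\eta=0$. Thus $(\extd a)b\mapsto(\extd\varsigma a)\varsigma(b)$ is a well-defined linear map. It sends $a\,\extd b=\extd(ab)-(\extd a)b$ to $\varsigma(a)\,\extd\varsigma(b)$, as required.
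\end{proof}

\section{Concluding Remarks}\label{secrem}

The Leibniz rule of the connection entered the proof of Theorem~\ref{thmXstar} only once, in the second step of (\ref{chain}). The transpose of $\tau$ is an involution on all linear functionals on $\Omega^1$ whether or not there is a connection. What the connection supplies is the fact that this involution preserves the functionals $\phi\circ X$ coming from vector fields, together with the formula (\ref{stardef}) for the result.

In the application to quantum geodesics, $\Omega^1$ is taken to be finitely generated projective so that a connection on it can be dualised to $\cX$. By Proposition~\ref{propext}, once the two divergences are known to agree there is then no need to check that $\varsigma$ respects the relations of the calculus. By Corollary~\ref{corcen}, the $*$-operation need only be computed once for each integral, however many compatible connections there are.

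\end{document}
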